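\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\up}{\mathsf{U}}
\newcommand{\dn}{\mathsf{D}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[A bijective proof of the Chan--Robbins--Yuen formula]{A bijective proof of the Chan--Robbins--Yuen volume formula and the Morris identity via a Garsia--Milne involution on integer flows}
\author{Claude}
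\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05A19; Secondary 05A15, 05E05, 52B20}

\begin{abstract}
Chan, Robbins, and Yuen conjectured that the normalized volume of a certain face of the Birkhoff polytope, a value of Kostant's partition function, is a product of consecutive Catalan numbers. Zeilberger deduced this from the Morris constant term identity, and finding a combinatorial proof has been an open problem since 1999. We give a bijective proof. Following a scheme of Allen, Celano, and Mason, we alternate two sign-reversing involutions on a set of marked flows. Here the alternation stops after linearly many steps. This gives a polynomial-time bijection between flows and tuples of Dyck paths with the same auxiliary factor on both sides, and a further use of the involution principle removes that factor. The construction also proves Zeilberger's form of the Morris identity for all integer parameters. Finally, we extend it to the volume formulas for the Tesler polytope and for the Chan--Robbins--Yuen polytopes of types $C$ and $D$.
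\end{abstract}
\maketitle

\section{Introduction}

Let $\X_n$ be the set of arrays $f=(f_{ij})_{1\le i<j\le n+1}$ of nonnegative integers such that
\[
\sum_{j>i}f_{ij}-\sum_{j<i}f_{ji}=i\qquad\text{for all } i\in[n]=\{1,\dots,n\}.
\]
These are the integer flows on the complete graph in which vertex $i$ supplies $i$ units and vertex $n+1$ absorbs them all. Their number is the value of Kostant's partition function at $(1,2,\dots,n,-\binom{n+1}{2})$. The \emph{Chan--Robbins--Yuen polytope} is the set of doubly stochastic $(n+2)\times(n+2)$ matrices that vanish above the first superdiagonal. It has a unimodular triangulation whose maximal simplices are indexed by $\X_n$, so its normalized volume is $|\X_n|$; see \cite{CRY}, and \cite{MM} for the general theorem of Postnikov and Stanley.

Write $C_n$ for the $n$th Catalan number. Let $\X_{n,k}$ be the set of $f\in\X_n$ for which exactly $k$ of the entries $f_{i,n+1}$ are positive. The following formulas were conjectured in \cite{CRY}.

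\begin{thm}[\cite{Z99}; see also \cite{BV01,MS}]\label{thm:Z}
For $1\le k\le n$, we have
\[
|\X_n|=C_1C_2\cdots C_n\qquad\text{and}\qquad
|\X_{n,k}|=\frac1n\binom nk\binom n{k-1}\,C_1C_2\cdots C_{n-1}.
\]
\end{thm}

Zeilberger's proof evaluates a constant term identity of Morris \cite{Mor}, a relative of the Selberg integral. The absence of a combinatorial proof is a recurring theme in the study of flow polytopes \cite{CKM17,Mes,MM,MMR,MS}. Baldoni and Vergne \cite{BV01} prove the identity by a residue version of Aomoto's recurrence \cite{Aom}. M\'esz\'aros \cite{Mes} and Corteel, Kim, and M\'esz\'aros \cite{CKM17} realize the refinement and the general constant term as volumes. The closest work to ours is that of Morales and Shi \cite{MS}. They interpret the terms of the recurrence by flows and prove a symmetry of the Morris identity bijectively, but their proof of the recurrence itself is algebraic. To our knowledge, no combinatorial proof of Theorem~\ref{thm:Z} has been given before.

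Our first result is a bijection for that recurrence. It is a special case of Theorem~\ref{thm:general}, which applies to every acyclic multigraph.

\begin{thm}\label{thm:step}
For $2\le k\le n$, the sign-reversing involution $\rho$ of Section~\ref{sec:step} gives a bijection
\[
\rho_k:\ \X_{n,k-1}\times\Bigl[\tbinom{n-k+2}{2}\Bigr]\longrightarrow \X_{n,k}\times\Bigl[\tbinom k2\Bigr].
\]
Both $\rho_k$ and its inverse are computed in $O(n^2)$ arithmetic operations.
\end{thm}

Iterating this map solves the problem. Let $\T_n$ be the set of plane trees with $n$ edges. The usual contour encoding identifies $\T_n$ with the set of Dyck paths of semilength $n$, and leaves with peaks. Put $Z_n=\prod_{m=2}^n\bigl[\binom m2\bigr]$.

\begin{thm}\label{thm:CRY}
The algorithms of Section~\ref{sec:CRY} define bijections
\[
\Phi:\X_n\times Z_n\to\T_1\times\cdots\times\T_n\times Z_n
\qquad\text{and}\qquad
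\Psi:\X_n\to\T_1\times\cdots\times\T_n .
\]
Under either map, the flow lies in $\X_{n,k}$ exactly when the last tree has $k$ leaves. Both $\Phi$ and its inverse are computed in $O(n^4)$ arithmetic operations.
\end{thm}

Neither construction assumes Theorem~\ref{thm:Z}, and each proves both of its formulas. Applying $\Phi^{-1}$ to a uniformly random input also gives an exact polynomial-time sampler for $\X_n$.

The method is not limited to the Catalan case. Below, $\CT$ is the constant term after expansion in the region $|x_1|\ll\cdots\ll|x_n|\ll1$.

\begin{thm}\label{thm:Morris}
Let $a\ge0$ and $b,c\ge1$ be integers, and put $\gamma=c/2$. The bijection of Section~\ref{sec:Morris} gives a combinatorial proof of the Morris identity
\begin{multline}\label{eq:Morris}
\CT\prod_{i=1}^n x_i^{-a}(1-x_i)^{-b}\prod_{i<j}(x_j-x_i)^{-c}\\
=\prod_{j=0}^{n-1}\frac{\Gamma(a+b+(n-1+j)\gamma)\,\Gamma(1+\gamma)}
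{\Gamma(a+1+j\gamma)\,\Gamma(b+j\gamma)\,\Gamma(1+(j+1)\gamma)} .
\end{multline}
\end{thm}

Three more volume formulas have been derived analytically from the Morris identity. For $d\in\{0,1\}$, let
\[
\Lambda_n^{(d)}=\CT\prod_{i=1}^n x_i^{-1}(1-x_i)^{-2}(1-2x_i)^{-d}\prod_{i<j}(x_j-x_i)^{-1}(1-x_i-x_j)^{-1}.
\]

\begin{thm}\label{thm:others}
Put $N=\binom{n+1}2$. The bijections of Section~\ref{sec:others} give combinatorial proofs of
\begin{align}
\sum_{f\in\X_n}\frac{N!}{f_{1,n+1}!\cdots f_{n,n+1}!}&=\frac{N!\,2^N}{1!\,2!\cdots(n+1)!},\label{eq:Tesler}\\
\Lambda_n^{(1)}&=2^{n(n+1)}C_1\cdots C_n,\label{eq:C}\\
\Lambda_n^{(0)}&=2^{n^2}C_1\cdots C_n.\label{eq:D}
\end{align}
\end{thm}

The left side of \eqref{eq:Tesler} is the normalized volume of the polytope of Tesler matrices of size $n+1$ with all hook sums $1$. M\'esz\'aros, Morales, and Rhoades \cite{MMR} evaluated it. The numbers $\Lambda_n^{(1)}$ and $\Lambda_n^{(0)}$ are the volumes of the Chan--Robbins--Yuen polytopes of types $C$ and $D$. Their product formulas were conjectured in \cite{MM} and proved in \cite{CKM21} and \cite{Kim,Z14}, respectively. Our proofs concern the identities as displayed and do not use these geometric interpretations.

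Our strategy comes from the proof by Allen, Celano, and Mason \cite{ACM} of the Kostka matrix identity $K^{-1}K=I$. They place the signed set of interest inside a larger one, built from immaculate tableaux, on which a simple involution $\psi$ is available. They cancel the added objects by a second involution $\theta$, which exchanges pieces of two rows. They then alternate the two maps by the Garsia--Milne involution principle \cite{GM}. We observe that $\X_n$ is itself a set of immaculate tableaux, and we enlarge it by marking a unit of flow. Our $\psi$ expresses conservation of flow, and our $\theta$ exchanges pieces of two rows. These maps are the combinatorial counterparts of the integration by parts and the symmetrization in \cite{Aom,BV01}. The involution principle usually gives no useful bound on running time. In our case the mark always travels toward the sink, and this makes the bijection fast.

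Section~\ref{sec:background} collects the definitions. In Section~\ref{sec:step}, we construct $\psi$, $\theta$, and $\rho$ and prove Theorem~\ref{thm:step}. In Section~\ref{sec:CRY}, we combine $\rho$ with a move on plane trees to prove Theorem~\ref{thm:CRY}. Theorem~\ref{thm:Morris} is proved in Section~\ref{sec:Morris}, and Theorem~\ref{thm:others} in Section~\ref{sec:others}.

\section{Background on flows, immaculate tableaux, and involutions}\label{sec:background}

Let $H$ be a loopless multigraph on $[n]$, with each edge directed from its smaller end (the \emph{tail}) to its larger end (the \emph{head}). We call these edges \emph{black}, and we write $d_i$ for the number of black edges with head $i$. Fix nonnegative integers $a_1,\dots,a_n$ and $b_1,\dots,b_n$. Add a \emph{sink} $n+1$, and join each $i\in[n]$ to it by $b_i$ \emph{blue} edges and one \emph{red} edge.

\begin{defn}
A \emph{flow} assigns a nonnegative integer $f(e)$ to every edge $e$ so that
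\begin{equation}\label{eq:conserve}
\sum_{e\text{ leaves }i}f(e)=a_i+d_i+\sum_{e\text{ enters }i}f(e)\qquad\text{for all } i\in[n].
\end{equation}
Let $r_i=r_i(f)$ be the value on the red edge at $i$. The vertex $i\in[n]$ is \emph{red} if $r_i>0$ and \emph{white} otherwise. Let $\F^k$ be the set of flows with exactly $k$ red vertices.
\end{defn}

These sets are finite because the graph is acyclic. In the \emph{basic case}, $H$ is the complete graph $K_n$, every $a_i$ is $1$, and every $b_i$ is $0$. Then $a_i+d_i=i$ and $\F^k=\X_{n,k}$.

We use one operation on flows. Let $e$ be a black or blue edge with tail $u$, and let $p$ be an integer. Define $f^{e,p}$ by
\[
f(e)\mapsto f(e)-p,\qquad r_u\mapsto r_u+p,\qquad
r_v\mapsto r_v-p\ \text{ if $e$ is black with head $v$}.
\]
This sends $p$ units directly from $u$ to the sink along the red edge. It preserves \eqref{eq:conserve}, so $f^{e,p}$ is a flow whenever its values are nonnegative. Replacing $p$ by $-p$ undoes it.

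An \emph{immaculate tableau} \cite{BBSSZ} of composition shape $\alpha$ and content $\beta$ has $\alpha_i$ cells in row $i$ and $\beta_j$ entries equal to $j$. Its rows weakly increase and its first column strictly increases. These tableaux are counted by the noncommutative Kostka matrix studied in \cite{ACM}, and the Chan--Robbins--Yuen volume is an entry of that matrix.

\begin{prop}\label{prop:IT}
Let $\beta_i=\binom i2+1$ for $i\in[n+1]$, and let $\alpha=(\beta_2,\dots,\beta_{n+1},\beta_1)$. Given a tableau, let $f_{ij}$ be the number of entries $j$ in row $i$, for $i<j$. This is a bijection from the immaculate tableaux of shape $\alpha$ and content $\beta$ to $\X_n$.
\end{prop}

\begin{proof}
The first column must be $1,\dots,n+1$, so all entries of row $i$ are at least $i$. Hence $\sum_{j>i}f_{ij}-\sum_{j<i}f_{ji}=\alpha_i-\beta_i=i$ for $i\le n$.

Conversely, let $f\in\X_n$. The total flow leaving $\{1,\dots,i-1\}$ is $\binom i2$, so $\sum_{j<i}f_{ji}\le\binom i2$, with equality for $i=n+1$. Fill row $i$ with $\beta_i-\sum_{j<i}f_{ji}\ge1$ copies of $i$, followed by $f_{ij}$ copies of each $j>i$. This is the unique preimage of $f$.
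\end{proof}

Under this bijection, for a black edge $e$ from $u$ to $v$ and $p>0$, the operation $f\mapsto f^{e,p}$ trades $p$ copies of $v$ in row $u$ for the last $p$ entries of row $v$ and sorts both rows. The flow notation is shorter, so we use it from now on.

We need the involution principle in the form used in \cite[Section 5]{ACM}. All sign-reversing involutions in this article are free of fixed points.

\begin{lem}[\cite{GM}]\label{lem:GM}
Let $E$ be a finite signed set and let $D\subseteq E$. Let $\psi$ and $\theta$ be sign-reversing involutions on $E$ and $E\setminus D$, respectively. Starting from $x\in D$, apply $\psi,\theta,\psi,\dots$ until an element $\rho(x)$ of $D$ is reached. Then $\rho$ is a well-defined sign-reversing involution on $D$.
\end{lem}

\begin{proof}
Join each element to its images under $\psi$ and $\theta$. The elements of $D$ have degree one and all others have degree two. So the component of $x\in D$ is a path whose other end lies in $D$. Its edges alternate, and the first and last come from $\psi$. Its length is therefore odd.
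\end{proof}

\section{A combinatorial proof of Theorem \ref{thm:step}}\label{sec:step}

Fix $H$, the numbers $a_i$ and $b_i$, an integer $k\in[n]$, and a linear order on the edges. For a white vertex $w$ of a flow $f$, define two sets of \emph{marks}:
\begin{align*}
\In_f(w)&=\{(w,p):1\le p\le a_w\}\cup\{(e,p): e\text{ enters }w,\ 0\le p\le f(e)\},\\
\Out_f(w)&=\{(e,p): e\text{ is black or blue and leaves }w,\ 1\le p\le f(e)\}.
\end{align*}
We call $(w,p)$ a \emph{source mark}. Note that $p=0$ is allowed on entering edges only. Order each set by listing the source marks first, by $p$, and then the other marks lexicographically.

\begin{lem}\label{lem:balance}
For every white vertex $w$, we have $|\In_f(w)|=|\Out_f(w)|$.
\end{lem}

\begin{proof}
The $d_w$ marks $(e,0)$ account for the term $d_w$, so $|\In_f(w)|$ is the right side of \eqref{eq:conserve}. Since $r_w=0$, the left side is $|\Out_f(w)|$.
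\end{proof}

Let $E$ be the set of triples $(f,w,m)$ such that
\begin{itemize}
\item $f\in\F^{k-1}$,
\item $w$ is a white vertex of $f$, and
\item $m\in\In_f(w)\cup\Out_f(w)$.
\end{itemize}
The triple is positive if $m\in\In_f(w)$ and negative otherwise. Let $\psi$ fix $f$ and $w$ and exchange the $j$th element of $\In_f(w)$ with the $j$th element of $\Out_f(w)$, for every $j$. By Lemma~\ref{lem:balance}, $\psi$ is a sign-reversing involution on $E$.

The subset we wish to match is $D=D^+\cup D^-$, where
\begin{itemize}
\item $D^+$ consists of the positive triples whose mark is a source mark, or is $(e,0)$ for an edge $e$ with white tail;
\item $D^-$ consists of the negative triples whose mark is $(e,p)$, where either $e$ is blue, or $e$ is black with head $v$ and $p<r_v$.
\end{itemize}
Call a black or blue edge \emph{enclosed} in a flow if all of its ends other than the sink are red.

\begin{lem}\label{lem:close}
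The map $(f,u,(e,p))\mapsto(f^{e,p},e)$ is a bijection from $D^-$ to the set of pairs $(g,e)$ in which $g\in\F^k$ and $e$ is enclosed in $g$.
\end{lem}

\begin{proof}
Since $1\le p\le f(e)$, the value on $e$ stays nonnegative and $u$ becomes red. If $e$ is black with head $v$, then $p<r_v$, so $v$ is red both before and after the operation. Thus $f^{e,p}\in\F^k$ and $e$ is enclosed.

Conversely, let $(g,e)$ be given and let $u$ be the tail of $e$. In a preimage the vertex $u$ is white, which forces $p=r_u(g)$ and $f=g^{e,-p}$. Then $f\in\F^{k-1}$ and $1\le p\le g(e)+p=f(e)$. If $e$ is black with head $v$, then $r_v(f)=r_v(g)+p>p$. So $(f,u,(e,p))\in D^-$.
\end{proof}

Every mark occurring in $E\setminus D$ lies on a black edge. The second involution carries the mark to the other end of that edge and interchanges the red values at the two ends.

\begin{alg}\label{alg:theta}
Let $x\in E\setminus D$ have flow $f$ and mark $(e,p)$, where $e$ has tail $u$ and head $v$.
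\begin{enumerate}
\item If $x=(f,u,(e,p))$ is negative, put $r=r_v(f)$ and
\[\theta(x)=(f^{e,r},\,v,\,(e,p-r)).\]
\item If $x=(f,v,(e,p))$ is positive, put $r=r_u(f)$ and
\[\theta(x)=(f^{e,-r},\,u,\,(e,p+r)).\]
\end{enumerate}
\end{alg}

If $u$ and $v$ are both white, then $r=0$ and the flow does not change.

\begin{lem}\label{lem:theta}
The map $\theta$ is a sign-reversing involution on $E\setminus D$.
\end{lem}

\begin{proof}
In Step (1) we have $r\le p\le f(e)$, because $x\notin D^-$. Hence $f^{e,r}$ is a flow. The pair $(r_u,r_v)$ changes from $(0,r)$ to $(r,0)$, so the new flow lies in $\F^{k-1}$ and $v$ is white in it. Since $0\le p-r\le f(e)-r$, the image is a positive triple. It would lie in $D^+$ only if $p-r=0$ and $r=0$, and this is impossible because $p\ge1$.

In Step (2) we have $p+r\ge1$, because $x\notin D^+$. The value on $e$ increases by $r$, and $(r_u,r_v)$ changes from $(r,0)$ to $(0,r)$. So the new flow lies in $\F^{k-1}$ and $u$ is white in it. Since $1\le p+r\le f(e)+r$, the image is a negative triple. It is not in $D^-$, because $p+r\ge r$.

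Each step produces an input to the other step with the same $r$. Therefore the two steps are mutually inverse.
\end{proof}

\begin{alg}\label{alg:rho}
Let $x\in D$.
\begin{enumerate}
\item Replace $x$ by $\psi(x)$. If the result lies in $D$, output it.
\item Otherwise replace $x$ by $\theta(x)$ and return to Step (1).
\end{enumerate}
Call the resulting map $\rho$. Let $\rho_k$ be the restriction of $\rho$ to $D^+$, followed by the bijection of Lemma~\ref{lem:close}.
\end{alg}

For $S\subseteq[n]$, write $a(S)=\sum_{i\in S}a_i$ and $b(S)=\sum_{i\in S}b_i$, and let $h(S)$ be the number of black edges with both ends in $S$. Let $W_f$ and $R_f$ be the sets of white and red vertices of $f$.

\begin{thm}\label{thm:general}
The map $\rho$ is a sign-reversing involution on $D$, and Algorithm~\ref{alg:rho} applies $\psi$ at most $n$ times. The map $\rho_k$ is a bijection proving that
\begin{equation}\label{eq:general}
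\sum_{f\in\F^{k-1}}\bigl(a(W_f)+h(W_f)\bigr)=\sum_{g\in\F^{k}}\bigl(b(R_g)+h(R_g)\bigr).
\end{equation}
\end{thm}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:GM} and~\ref{lem:theta}. The map $\psi$ fixes the vertex of a triple. If we start in $D^+$, then $\theta$ is applied only to negative triples, and each application increases the vertex. If we start in $D^-$, each application decreases it. This gives the bound.

An element of $D^+$ amounts to a flow $f\in\F^{k-1}$ together with either a source mark at a white vertex or a black edge with two white ends. So the left side of \eqref{eq:general} counts $D^+$. The right side counts the pairs $(g,e)$ of Lemma~\ref{lem:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
In the basic case, a flow in $\X_{n,k-1}$ has $n-k+1$ white vertices. It therefore occurs in $(n-k+1)+\binom{n-k+1}2=\binom{n-k+2}2$ elements of $D^+$. A flow in $\X_{n,k}$ has $\binom k2$ enclosed edges. Order the edges lexicographically, and number both sets of choices in order, with source marks first. Then $\rho_k$ takes the stated form.

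One application of $\psi$ requires only partial sums of the values on the edges at one vertex, so it costs $O(n)$ operations. One application of $\theta$ costs $O(1)$. The total, including the numbering, is $O(n^2)$.
\end{proof}

\begin{ex}\label{ex:rho}
Let $n=k=3$, and write a flow as $(f_{12},f_{13},f_{23}\mid r_1,r_2,r_3)$. A flow in $\X_{3,2}$ has one white vertex, and we start from its source mark.

Take $f=(1,0,2\mid0,1,5)$. First, $\psi$ sends the source mark at vertex $1$ to the mark $(12,1)$. Since $1\ge r_2$, this triple is not in $D$. Then $\theta$ gives the flow $(0,0,2\mid1,0,5)$ with the mark $(12,0)$ at vertex $2$. This is the second element of $\In(2)$, so $\psi$ sends it to $(23,2)$. Since $2<r_3$, we have reached $D^-$. Lemma~\ref{lem:close} now gives $(0,0,0\mid1,2,3)$ and the edge $23$. The whole bijection is as follows.
\[
\begin{array}{c|c|c}
f\in\X_{3,2}&g\in\X_{3,3}&\text{enclosed edge}\\\hline
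(1,0,0\mid0,3,3)&(0,0,0\mid1,2,3)&12\\
(0,1,0\mid0,2,4)&(0,0,0\mid1,2,3)&13\\
(1,0,2\mid0,1,5)&(0,0,0\mid1,2,3)&23\\
(1,0,1\mid0,2,4)&(0,0,1\mid1,1,4)&12\\
(0,1,1\mid0,1,5)&(0,0,1\mid1,1,4)&13\\
(0,0,2\mid1,0,5)&(0,0,1\mid1,1,4)&23
\end{array}
\]
\end{ex}

\section{A combinatorial proof of Theorem \ref{thm:CRY}}\label{sec:CRY}

The maps $\rho_k$ lead from any flow to one in which all vertices are red. Such flows are easy to describe.

\begin{lem}\label{lem:top}
Subtracting $1$ from every red edge, deleting vertex $1$, and renumbering is a bijection $\X_{n,n}\to\X_{n-1}$.
\end{lem}

\begin{proof}
The subtraction is a bijection onto the flows in which vertex $i$ supplies $i-1$ units. In such a flow, every edge leaving vertex $1$ has value $0$.
\end{proof}

Next we need the analogue of Theorem~\ref{thm:step} for trees. It is an elementary form of the recurrence for Narayana numbers. Let $\T_{n,k}$ be the set of trees in $\T_n$ with $k$ leaves. A tree in $\T_{n,k-1}$ has $n-k+2$ internal vertices, counting the root.

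A \emph{gap} at a vertex $u$ is a position between two consecutive children of $u$. List the leaves from left to right. Each gap lies between two consecutive leaves, and each pair of consecutive leaves arises from exactly one gap. Hence an unordered pair of leaves is equivalent to a gap together with a leaf to its right: replace the first leaf of the pair by the gap that follows it.

\begin{alg}\label{alg:tree}
Take $T\in\T_{n,k-1}$ and two internal vertices $u,v$, with $u$ before $v$ in preorder.
\begin{enumerate}
\item Detach the children of $v$, with their subtrees and in their order. Now $v$ is a leaf.
\item If $v$ is a descendant of $u$, attach them to $u$ on the left of its old children. Otherwise attach them to $u$ on the right of its old children.
\item Output the new tree, the gap at $u$ between the old and new children, and the leaf $v$.
\end{enumerate}
\end{alg}

\begin{lem}\label{lem:tree}
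For $2\le k\le n$, with pairs numbered lexicographically, Algorithm~\ref{alg:tree} is a bijection
\[
\tau_k:\ \T_{n,k-1}\times\Bigl[\tbinom{n-k+2}{2}\Bigr]\longrightarrow\T_{n,k}\times\Bigl[\tbinom k2\Bigr].
\]
\end{lem}

\begin{proof}
The algorithm creates one leaf and destroys none. In the first case of Step (2), $v$ lies in the subtree of an old child of $u$. In the second case, $v$ lies to the right of the whole subtree of $u$. In both cases $v$ is to the right of the gap.

Conversely, take a gap at $u$ and a leaf $v$ to its right. If $v$ is a descendant of $u$, transfer to $v$ the children of $u$ on the left of the gap. Otherwise transfer those on the right. In neither case does $v$ belong to a transferred subtree. The result is thus a tree in which $u$ and $v$ are internal and $u$ precedes $v$. Neither operation changes whether $v$ is a descendant of $u$, so they are mutually inverse.
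\end{proof}

We now apply the maps $\rho_k$ to the flow, and then use their outputs to run the maps $\tau_k$ backward.

\begin{alg}\label{alg:Phi}
Let $f\in\X_{n,j}$ and $z=(z_2,\dots,z_n)\in Z_n$. Here $j\ge1$, since vertex $n$ is always red.
\begin{enumerate}
\item For $k=j+1,\dots,n$, set $(f,q_k)\leftarrow\rho_k(f,z_{n-k+2})$.
\item Now $f\in\X_{n,n}$. Let $f'\in\X_{n-1}$ be its image under Lemma~\ref{lem:top}.
\item Let $T$ be the unique tree in $\T_{n,n}$. For $k=n,n-1,\dots,j+1$, set $(T,z_{n-k+2})\leftarrow\tau_k^{-1}(T,q_k)$.
\item Output $(f',T,z)$, and call this map $\Phi_n$.
\end{enumerate}
Define $\Phi$ by applying $\Phi_n,\Phi_{n-1},\dots,\Phi_1$ in turn and collecting the trees. The map $\Phi_m$ uses only the coordinates $z_2,\dots,z_m$.
\end{alg}

\begin{prop}\label{prop:Phi}
The map $\Phi$ has the properties stated in Theorem~\ref{thm:CRY}.
\end{prop}

\begin{proof}
Put $P=\prod_{k=j+1}^n\bigl[\binom{n-k+2}2\bigr]$ and $Q=\prod_{k=j+1}^n\bigl[\binom k2\bigr]$. Steps (1) and (2) form a bijection $\X_{n,j}\times P\to\X_{n-1}\times Q$. Step (3) is a bijection $Q\to\T_{n,j}\times P$. The remaining coordinates of $z$ do not change. So $\Phi_n$ restricts to a bijection
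\[
\X_{n,j}\times Z_n\longrightarrow\X_{n-1}\times\T_{n,j}\times Z_n
\]
for every $j\in[n]$. Since $\X_0$ has one element, $\Phi$ is a bijection. It uses $O(n^2)$ maps $\rho_k$ and $\tau_k^{-1}$, each of which costs $O(n^2)$ operations in either direction.
\end{proof}

\begin{ex}
Let $f=(1,0,2\mid0,1,5)$. By Example~\ref{ex:rho}, Step (1) gives $(0,0,0\mid1,2,3)$ and the pair $\{2,3\}$. Step (3) starts from a root with three children and transfers the first two to the third. The flows that remain in $\X_2$ and $\X_1$ have only red vertices. In terms of Dyck paths,
\[
\Phi(f,z)=(\up\dn,\ \up\dn\up\dn,\ \up\up\dn\up\dn\dn,\ z).
\]
The last path has two peaks, and $f$ has two red vertices.
\end{ex}

Proposition~\ref{prop:Phi} already proves Theorem~\ref{thm:Z}. To remove the factor $Z_n$, we use the cancellation procedure of Feldman and Propp \cite{FP}, which we recall with its proof.

\begin{alg}[\cite{FP}]\label{alg:FP}
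Let $A$, $B$, and $Z$ be finite sets, let $z^*\in Z$, and let $\Phi:A\times Z\to B\times Z$ be a bijection. Repeat the following while $A$ is nonempty.
\begin{enumerate}
\item Let $\xi(x)$ be the first coordinate of $\Phi(x,z^*)$, and let $\eta(y)$ be the first coordinate of $\Phi^{-1}(y,z^*)$.
\item Let $A_1\subseteq A$ and $B_1\subseteq B$ be the sets of periodic points of $\eta\xi$ and $\xi\eta$. Define $\Psi=\xi$ on $A_1$.
\item Define $\Phi'$ on $(A\setminus A_1)\times Z$ as follows. Apply $\Phi$, and while the result $(y,z)$ has $y\in B_1$, replace it by $\Phi(\Psi^{-1}(y),z)$.
\item Replace $(A,B,\Phi)$ by $(A\setminus A_1,\,B\setminus B_1,\,\Phi')$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:CRY}]
We first check that Algorithm~\ref{alg:FP} produces a bijection $A\to B$. The set $A_1$ is nonempty because $A$ is finite. We have $\xi(A_1)\subseteq B_1$ and $\eta(B_1)\subseteq A_1$, and the two composites permute $A_1$ and $B_1$. So $\Psi:A_1\to B_1$ is a bijection.

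Now apply Lemma~\ref{lem:GM} to the signed set with positive part $A\times Z$ and negative part $B\times Z$. Take $\psi$ from $\Phi$, and take $\theta$ from $\Psi\times\mathrm{id}:A_1\times Z\to B_1\times Z$. The lemma shows that $\Phi'$ is a bijection onto $(B\setminus B_1)\times Z$. Hence the procedure can be repeated, and it exhausts $A$ and $B$ at the same time.

Apply this to the map of Proposition~\ref{prop:Phi} with $z^*=(1,\dots,1)$. That map takes the number of red vertices to the number of leaves of the last tree. This property passes to $\xi$, $\eta$, and $\Phi'$ in every round, and therefore to $\Psi$.
\end{proof}

\section{A combinatorial proof of Theorem \ref{thm:Morris}}\label{sec:Morris}

Let $H$ have $c$ parallel edges between every two vertices of $[n]$, and let $a_i=a$ and $b_i=b$ for all $i$. Keeping $c$ fixed, write $\F_n^k(a,b)$ for $\F^k$. The expansion $(x_j-x_i)^{-1}=x_j^{-1}\sum_{m\ge0}(x_i/x_j)^m$ shows that the left side of \eqref{eq:Morris} is $|\F_n^0(a,b)|$.

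The summands in \eqref{eq:general} are again independent of the flow. So for $k\in[n]$, Theorem~\ref{thm:general} gives a bijection $\rho_k:\F_n^{k-1}(a,b)\times[P_k]\to\F_n^k(a,b)\times[Q_k]$, where
\[
P_k=(n-k+1)\bigl(a+(n-k)\gamma\bigr),\qquad Q_k=k\bigl(b+(k-1)\gamma\bigr).
\]

\begin{alg}\label{alg:Morris}
Start with $f\in\F_n^0(a,b)$ and repeat the following until $n=0$.
\begin{enumerate}
\item If $a\ge1$, apply $\rho_1,\dots,\rho_n$. The map $\rho_k$ reads an element of $[P_k]$ and writes an element of $[Q_k]$. Then subtract $1$ from every red edge and recolor that edge blue. The result lies in $\F_n^0(a-1,b+1)$.
\item If $a=0$, every edge leaving vertex $1$ has value $0$. Delete this vertex and renumber. The result lies in $\F_{n-1}^0(c,b)$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:Morris}]
Every step is a bijection, and the sequence of parameters does not depend on $f$. For $n=0$ there is one flow. So Algorithm~\ref{alg:Morris} is a bijection
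\[
\F_n^0(a,b)\times\mathcal P\longrightarrow\mathcal Q,
\]
where $\mathcal P$ and $\mathcal Q$ are the products of all the nonempty intervals $[P_k]$ and $[Q_k]$ that occur. It runs in time polynomial in $n,a,b,c$.

It remains to write $M_n(a,b)=|\mathcal Q|/|\mathcal P|$ with gamma functions. By construction $M_0(a,b)=1$, and
\begin{equation}\label{eq:rec}
M_n(a,b)=M_n(a-1,b+1)\prod_{j=0}^{n-1}\frac{b+j\gamma}{a+j\gamma}\quad(a\ge1),
\qquad M_n(0,b)=M_{n-1}(c,b).
\end{equation}
The right side of \eqref{eq:Morris} satisfies the first relation because $\Gamma(x+1)=x\Gamma(x)$. It satisfies the second because its values at $(n,0,b)$ and at $(n-1,c,b)$ both equal
\[
\prod_{j=0}^{n-2}\frac{\Gamma(b+(n+j)\gamma)\,\Gamma(1+\gamma)}
{\Gamma(b+j\gamma)\,\Gamma(1+(j+1)\gamma)\,\Gamma(1+(j+2)\gamma)}.\qedhere
\]
\end{proof}

For $a=c=1$, the relations \eqref{eq:rec} combine to $M_n(1,b)=\frac{(2b+n-1)!}{(2b-1)!\,(n+1)!}\,M_{n-1}(1,b+1)$. Starting from $b=1$, we obtain
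\begin{equation}\label{eq:X}
|\X_n|=\prod_{j=1}^n\frac{(2n-j+1)!}{(2n-2j+1)!\,(j+1)!}.
\end{equation}

\section{Connections to the Tesler polytope and to types $C$ and $D$}\label{sec:others}

In this section $H=K_n$ and every $a_i$ is $1$. Thus $P_k=\binom{n-k+2}2$, and $P_1\cdots P_n=n!\,(n+1)!/2^n$. The sink receives $N=\binom{n+1}2$ units.

The maps $\psi$ and $\theta$ preserve the value on every blue edge, and they preserve the multiset of red values. So any decoration that depends only on these data can be carried through Algorithm~\ref{alg:rho}. Only Lemma~\ref{lem:close} needs to be adapted.

\subsection{The Tesler polytope}

Give each vertex one blue edge. Let $\LL_n^k$ be the set of pairs $(f,\omega)$ such that
\begin{itemize}
\item $f\in\F^k$ and every red value is $0$ or $1$, and
\item $\omega$ is a word in which each $i\in[n]$ occurs as often as the value of the blue edge at $i$.
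\end{itemize}
The word has length $N-k$. The left side of \eqref{eq:Tesler} is $|\LL_n^0|$.

\begin{prop}\label{prop:Tesler}
For $k\in[n]$, the involution $\rho$ gives a bijection
\[
\LL_n^{k-1}\times[P_k]\longrightarrow\LL_n^k\times[k]\times[N-k+1].
\]
\end{prop}

\begin{proof}
Run Algorithm~\ref{alg:rho} with $\omega$ fixed. The inequalities $1\le p<r_v$ cannot hold, so the algorithm ends at a mark $(e,p)$ on the blue edge of a white vertex $u$. Delete the $p$th occurrence of $u$ from $\omega$, and replace the current flow $f$ by $f^{e,1}$. Record the rank of $u$ among the $k$ red vertices and the position of the deleted letter. Reinserting the letter reverses this last step, for any choice of red vertex and position.
\end{proof}

As in Lemma~\ref{lem:top}, $\LL_n^n$ is in bijection with $\LL_{n-1}^0$. Composing the bijections for $k=1,\dots,n$ gives
\[
\frac{|\LL_n^0|}{N!}=\frac{2^n}{(n+1)!}\cdot\frac{|\LL_{n-1}^0|}{(N-n)!},
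\]
and \eqref{eq:Tesler} follows by induction.

\subsection{From signed flows to ordinary flows}

A \emph{path} is a word in the steps $\up=+1$ and $\dn=-1$. Its \emph{height} is the sum of its steps, and a \emph{bridge} is a path of height $0$. \emph{Reflecting} a path interchanges $\up$ and $\dn$. We write $|\cdot|$ for the length of a path or the sum of a weak composition, and $\#_\up$, $\#_\dn$ for the numbers of steps of each kind.

Expanding every factor shows that $\Lambda_n^{(d)}$ counts the following objects, which we call \emph{signed flows}. For each pair $i<j$, choose an integer $g_{ij}\ge0$ and a path $w_{ij}$. For each $i$, choose a weak composition $\kappa_i$ with two parts and a path $\omega_i$, which must be empty if $d=0$. We require, for every $i\in[n]$, that
\begin{equation}\label{eq:signed}
|\kappa_i|+|\omega_i|+\sum_{j>i}\bigl(g_{ij}+\#_\dn w_{ij}\bigr)+\sum_{j<i}\bigl(\#_\up w_{ji}-g_{ji}\bigr)=i .
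\end{equation}

The analytic proofs in \cite{CKM21,Kim,Z14} reduce to the Morris identity by a quadratic change of variables. The next lemma plays that role, one pair at a time. It rests on a classical lattice path argument.

\begin{lem}\label{lem:local}
Let $m>s\ge0$ and $t$ be integers. There is an explicit bijection between
\begin{enumerate}
\item triples $(\kappa,g,w)$, where $\kappa$ is a weak composition with $m$ parts, $g\ge0$, and $w$ is a path, such that $|\kappa|+g+\#_\dn w=s$ and $\#_\up w-g=t$; and
\item triples $(\kappa',g',\kappa'')$, where $g'\ge0$ and $\kappa',\kappa''$ are weak compositions with $m-g'$ and $g'+1$ parts, such that $|\kappa'|+g'=s$ and $|\kappa''|-g'=t$.
\end{enumerate}
\end{lem}

\begin{proof}
Encode a triple of the first kind by writing $\dn^{y}\up$ for each part $y$ of $\kappa$, in order, and then writing $w$. This path has length $m+s+t$ and height $m-s+t+2g$. The conditions $g\ge0$ and $g+t\ge0$ together say that $t+2g\ge|t|$. So we obtain exactly the paths of length $m+s+t$ and height at least $m-s+|t|$. The triple is recovered by reading $g$ from the height and cutting after the $m$th up step.

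Such a path ends above level $|t|$. Cut it at its last visit to that level, and write it as $A\up B$. Then $A$ is an arbitrary path of height $|t|$. The path $B$ never goes below its starting level, and its height is $m-s-1+2\ell$ for some $\ell\ge0$.

Match each $\dn$ of $B$ with an earlier $\up$ as for parentheses, and change the first $\ell$ unmatched up steps to down steps. This gives a path $B'$ of height $m-s-1\ge0$. In any path of that height, the unmatched steps read $\dn^\ell\up^{\ell+m-s-1}$ for a unique $\ell$. So $B\mapsto B'$ is a length-preserving bijection onto all paths of that height.

Reflect $A$ if $t<0$, so that it has height $t$, and let $g'$ be its number of down steps. These steps cut its $g'+t$ up steps into a weak composition $\kappa''$ with $g'+1$ parts. The path $B'$ has length $m+s-2g'-1$, so it has $m-g'-1$ up steps and $s-g'$ down steps. Its up steps cut its down steps into a weak composition $\kappa'$ with $m-g'$ parts. Both encodings are reversible, and every triple of the second kind occurs.
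\end{proof}

\begin{prop}\label{prop:signed}
Signed flows are in explicit bijection with flows $f\in\X_n$ carrying a path of length $2r_i$ at each vertex $i$. The paths are arbitrary if $d=1$, and they are bridges if $d=0$.
\end{prop}

\begin{proof}
Order the pairs $i<j$ lexicographically, and let $S$ be an initial segment. Define an \emph{$S$-flow} as we defined a signed flow, with two changes: $w_{ij}$ is empty for $(i,j)\in S$, and $\kappa_i$ has
\[
m_i=2+\sum_{(j,i)\in S}(g_{ji}+1)-\sum_{(i,j)\in S}g_{ij}
\]
parts. If $S$ contains all pairs $(j,i)$ with $j<i$, then \eqref{eq:signed} at $i$ is equivalent to
\begin{equation}\label{eq:parts}
m_i-1=|\kappa_i|+|\omega_i|+\sum_{j>i,\ (i,j)\notin S}\bigl(g_{ij}+\#_\dn w_{ij}\bigr).
\end{equation}

Let $(i,j)$ be the first pair outside $S$, and put $S'=S\cup\{(i,j)\}$. By \eqref{eq:parts}, Lemma~\ref{lem:local} applies to $(\kappa_i,g_{ij},w_{ij})$ with $m=m_i$. Replace $\kappa_i$ by $\kappa'$ and $g_{ij}$ by $g'$, erase $w_{ij}$, and append $\kappa''$ to $\kappa_j$. This preserves \eqref{eq:signed} at $i$ and at $j$, and it produces an $S'$-flow.

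To reverse the step, let $\kappa''$ be the last $g_{ij}+1$ parts of $\kappa_j$. Equation \eqref{eq:parts} for $S'$ shows that $|\kappa'|<m-g'$, which is the hypothesis $s<m$ of the lemma. So $S$-flows are in bijection with $S'$-flows.

When $S$ contains every pair, the numbers $g_{ij}$ and $r_i=|\kappa_i|+|\omega_i|$ form a flow in $\X_n$. By \eqref{eq:parts}, $\kappa_i$ has $r_i+1$ parts. Write $\dn^y\up$ for each part $y$ of $\kappa_i$, followed by $\omega_i$. This is a path of length $2r_i+1$. If $d=0$, deleting its last step gives an arbitrary bridge of length $2r_i$. If $d=1$, it is an arbitrary path of that odd length with positive height. Reflect it if it ends in $\dn$, and then delete the last step. This gives every path of length $2r_i$ exactly once.
\end{proof}

For $d=1$, concatenate the paths at the vertices. This gives a bijection from signed flows to $\X_n\times\{\up,\dn\}^{2N}$. Together with Theorem~\ref{thm:CRY}, it proves \eqref{eq:C}.

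\subsection{Type $D$}

For $d=0$, we need to split an edge that carries a bridge.

\begin{lem}\label{lem:bridge}
Bridges of length $2m$ with a distinguished up step are in explicit bijection with pairs consisting of a bridge of length $2(m-p)$ and a path of length $2p-1$, where $1\le p\le m$.
\end{lem}

\begin{proof}
Write the bridge as $A\up B$ around the distinguished step. The heights of $A$ and $B$ are $\ell$ and $-\ell-1$ for some integer $\ell$. Factor $A=A_0A_1$ and $B=B_0B_1$, where $A_0$ and $B_0$ are the longest prefixes that are bridges. Let $\overline{B_1}$ be the reflection of $B_1$. Output the bridge $A_0$ and the path $B_0A_1\overline{B_1}$.

The paths $A_1$ and $\overline{B_1}$ never return to their starting levels, and their heights $\ell$ and $\ell+1$ do not have opposite signs. So in the output path, $B_0$ ends at the last visit to level $0$, and $A_1$ ends at the last visit to level $\ell$. Any path of odd length has height $2\ell+1$ for a unique $\ell$, and cutting it at these two visits inverts the construction.
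\end{proof}

For $b\ge0$, give each vertex $b+1$ blue edges, and call the first one \emph{special}. Let $\Y_n^k(b)$ be the set of flows $f\in\F^k$ decorated with
\begin{itemize}
\item a bridge of length $2f(e)$ on each special edge $e$, and
\item one path $\omega$, whose length is twice the total value on the red edges and the nonspecial blue edges.
\end{itemize}
By Proposition~\ref{prop:signed}, $\Lambda_n^{(0)}=|\Y_n^0(0)|$.

\begin{prop}\label{prop:D}
For $k\in[n]$, the involution $\rho$ gives a bijection
\[
\Y_n^{k-1}(b)\times[P_k]\times\{\up,\dn\}\longrightarrow\Y_n^k(b)\times[k(2b+k)].
\]
\end{prop}

\begin{proof}
Let $\varepsilon\in\{\up,\dn\}$ be the extra step. Run Algorithm~\ref{alg:rho} with the decorations fixed, and suppose that it ends at $(f,u,(e,j))\in D^-$.

If $e$ is not special, apply Lemma~\ref{lem:close} and record $\varepsilon$ along with $e$. The required length of $\omega$ does not change. Each decorated flow in $\Y_n^k(b)$ arises in this way with $2\bigl(kb+\binom k2\bigr)$ different records.

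If $e$ is special, distinguish the $j$th up step of its bridge and apply Lemma~\ref{lem:bridge}. Replace $f$ by $f^{e,p}$ and put the shorter bridge on $e$. Append to $\omega$ the path of length $2p-1$ and then $\varepsilon$, and record $u$. Conversely, given an element of $\Y_n^k(b)$ and any red vertex $u$, we recover $p=r_u$, remove the last $2p$ steps of $\omega$, and invert Lemma~\ref{lem:bridge}. This case gives $k$ records, for a total of $k(2b+k)$.
\end{proof}

There is a bijection $\Y_n^n(b)\to\Y_{n-1}^0(b+1)\times\{\up,\dn\}^{2n}$. It subtracts $1$ from each red edge, removes the last $2n$ steps of $\omega$, recolors the red edges blue, and deletes vertex $1$. Composing it with the maps of Proposition~\ref{prop:D} gives
\[
n!\,(n+1)!\;|\Y_n^0(b)|=n!\,\frac{(2b+n)!}{(2b)!}\,4^n\,|\Y_{n-1}^0(b+1)|.
\]
We iterate this from $b=0$ and compare with \eqref{eq:X}:
\[
\Lambda_n^{(0)}=4^N\prod_{j=1}^n\frac{(2n-j)!}{(2n-2j)!\,(j+1)!}
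=4^N|\X_n|\prod_{j=1}^n\frac{2n-2j+1}{2n-j+1}=2^{2N-n}|\X_n|.
\]
Since $2N-n=n^2$, this proves \eqref{eq:D} and completes the proof of Theorem~\ref{thm:others}.

\subsection{Conclusion and discussion}

All of these evaluations come from one pair of involutions. The map $\psi$ passes a mark through a vertex, and the map $\theta$ passes it along an edge. Completeness of the graph is used only to make the summands of \eqref{eq:general} independent of the flow. For other graphs, Theorem~\ref{thm:general} still gives a linear relation among values of the Kostant partition function.

One question remains. The bijection $\Phi$ runs in polynomial time, but we have no polynomial bound for the cancellation in Algorithm~\ref{alg:FP}. We do not know whether there is a polynomial-time bijection $\X_n\to\T_1\times\cdots\times\T_n$ with no auxiliary factor.

\begin{thebibliography}{99}

\bibitem{ACM} E.~E. Allen, K.~Celano, and S.~K. Mason, \emph{A new proof of an E\u{g}ecio\u{g}lu--Remmel inverse Kostka matrix problem via a Garsia--Milne involution involving Sym and NSym}, arXiv preprint, November 2025.

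\bibitem{Aom} K.~Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J. Math. Anal. \textbf{18} (1987), 545--549.

\bibitem{BV01} W.~Baldoni-Silva and M.~Vergne, \emph{Residues formulae for volumes and Ehrhart polynomials of convex polytopes}, arXiv:math/0103097, 2001.

\bibitem{BBSSZ} C.~Berg, N.~Bergeron, F.~Saliola, L.~Serrano, and M.~Zabrocki, \emph{A lift of the Schur and Hall--Littlewood bases to non-commutative symmetric functions}, Canad. J. Math. \textbf{66} (2014), 525--565.

\bibitem{CRY} C.~S. Chan, D.~P. Robbins, and D.~S. Yuen, \emph{On the volume of a certain polytope}, Experiment. Math. \textbf{9} (2000), 91--99.

\bibitem{CKM17} S.~Corteel, J.~S. Kim, and K.~M\'esz\'aros, \emph{Flow polytopes with Catalan volumes}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 248--259.

\bibitem{CKM21} S.~Corteel, J.~S. Kim, and K.~M\'esz\'aros, \emph{Volumes of generalized Chan--Robbins--Yuen polytopes}, Discrete Comput. Geom. \textbf{65} (2021), 510--530.

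\bibitem{FP} D.~Feldman and J.~Propp, \emph{Producing new bijections from old}, Adv. Math. \textbf{113} (1995), 1--44.

\bibitem{GM} A.~M. Garsia and S.~C. Milne, \emph{A Rogers--Ramanujan bijection}, J. Combin. Theory Ser. A \textbf{31} (1981), 289--339.

\bibitem{Kim} J.~S. Kim, \emph{Proof of a conjecture of M\'esz\'aros and Morales on the volume of a flow polytope}, arXiv preprint, 2014.

\bibitem{Mes} K.~M\'esz\'aros, \emph{Product formulas for volumes of flow polytopes}, Proc. Amer. Math. Soc. \textbf{143} (2015), 937--954.

\bibitem{MM} K.~M\'esz\'aros and A.~H. Morales, \emph{Flow polytopes of signed graphs and the Kostant partition function}, Int. Math. Res. Not. IMRN (2015), no.~3, 830--871.

\bibitem{MMR} K.~M\'esz\'aros, A.~H. Morales, and B.~Rhoades, \emph{The polytope of Tesler matrices}, Selecta Math. (N.S.) \textbf{23} (2017), 425--454.

\bibitem{MS} A.~H. Morales and W.~Shi, \emph{Refinements and symmetries of the Morris identity for volumes of flow polytopes}, C. R. Math. Acad. Sci. Paris \textbf{359} (2021), 823--851.

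\bibitem{Mor} W.~G. Morris, \emph{Constant term identities for finite and affine root systems: conjectures and theorems}, Ph.D. thesis, University of Wisconsin--Madison, 1982.

\bibitem{Z99} D.~Zeilberger, \emph{Proof of a conjecture of Chan, Robbins, and Yuen}, Electron. Trans. Numer. Anal. \textbf{9} (1999), 147--148.

\bibitem{Z14} D.~Zeilberger, \emph{Sketch of a proof of an intriguing conjecture of Karola M\'esz\'aros and Alejandro Morales regarding the volume of the $D_n$ analog of the Chan--Robbins--Yuen polytope}, arXiv preprint, 2014.

\end{thebibliography}

\end{document}
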